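\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Proposition}{\sc Proposition}[section]
\newtheorem{Corollary}{\sc Corollary}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}

\title{Local maximizers of Wehrl-type functionals on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coherent states are known to maximize every convex functional of the
density of a unit vector in the Fock space, and balls are known to be
the sets on which such a density can be most concentrated. Both
problems have many other critical points. Here we show that none of
these is a local maximum, apart from one trivial exception. The result
holds in every dimension, for every exponent $0<p<\infty$ and for every
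convex function. No smoothness is assumed of the function or of the
set, and no decay is assumed of the vector.
\end{abstract}

\maketitle

The Fock space $\mathcal F^p$, $0<p<\infty$, consists of the entire
functions $f$ on $\C^n$ for which the {\em density}
$$u_f(z)=|f(z)|^p e^{-|z|^2}$$
is integrable. We put $\|f\|^p=\int u_f\,dv$, where $dv$ is Lebesgue
measure divided by $\pi^n$, and we write $|A|=v(A)$. A unit vector $f$
is said to be {\em coherent} if $u_f(z)=e^{-|z-a|^2}$ for some
$a\in\C^n$. For $p=2$ these are the normalized reproducing kernels, up
to a phase. To a continuous convex function $\Phi$ on $[0,\infty)$ with
$\Phi(0)=0$, and to a measurable set $\Omega$ of finite positive
measure, one attaches the quantities
$$J_\Phi(f)=\int\Phi(u_f)\,dv,\qquad
\lambda(\Omega)=\sup_{\|f\|=1}\int_\Omega u_f\,dv .$$
For $p=2$ and $\Phi(t)=t\log t$, the number $-J_\Phi(f)$ is the Wehrl
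entropy. For $p=2$, $\lambda(\Omega)$ is the largest eigenvalue of the
time-frequency localization operator of $\Omega$ with Gaussian window.
The global maxima are given by the following known theorem.

\begin{theorem}\label{known}
The maximum of $J_\Phi$ on the unit sphere of $\mathcal F^p$ is
attained at the coherent vectors. Among the sets of a given measure,
$\lambda$ is largest for balls.
\end{theorem}

The first statement goes back to Lieb \cite{L} and Carlen \cite{C} for
the entropy and for powers. General convex functions were treated, for
$p=2$, in \cite{LS,GHM}. The second statement is due to Nicola and
Tilli \cite{NT}. For the generality stated here, and for the cases of
equality, see \cite{KNOT} and also \cite{F}. Quantitative versions are
given in \cite{GGRT,FNT}.

These results compare a vector with the coherent ones. They do not say
whether a vector far from all coherent ones can be better than each of
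its neighbours. There is no lack of candidates: for $p=2$ every
normalized monomial is a critical point of $\int u_f^2\,dv$. For the
perimeter, the corresponding question is answered by the theorem of
Barbosa and do Carmo \cite{BdC}, and in complex hyperbolic space by a
recent preprint of Kalaj \cite{Ka}.

Here we will answer it for $J_\Phi$ and for $\lambda$. We will prove
that a local maximizer $f$ of $J_\Phi$ is coherent unless $\Phi$ is
linear on the range of $u_f$ (Theorem \ref{main}), and that a local
maximizer of $\lambda$ is a ball (Corollary \ref{sets}). We have a
recollection, which we have not been able to verify, of a recent
preprint of J.~P.~G.~Ramos containing the statement about sets for
$n=1$, $p=2$, and we claim no novelty for that case. We do not know of
any earlier treatment of the general case.

Our result has two limitations. It concerns the variational structure
behind Theorem \ref{known} and does not improve the inequalities
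themselves. It is also confined to the flat case: we have not been able
to settle the same question for the weighted Bergman spaces of the
disc.

The proof uses neither Theorem \ref{known} nor the isoperimetric
inequality, but three of its ingredients are borrowed. The summation of
second variations over a finite family of directions is used in
\cite{FL} and \cite{Ka}. Multiplication of a density by a random
Gaussian factor is the basic step of Eldan's stochastic localization
\cite{E}. The integration of $\Delta\log u_f$ over a superlevel set
comes from \cite{NT} and \cite{Ku}.

\section{Background material}

It costs nothing to let $f$ take values in a Hilbert space
$\mathcal K$, with $|f(z)|$ denoting the norm of $\mathcal K$. We do so
everywhere except in the definition of $\lambda$, where $f$ is scalar.
The space $\mathcal F^p$ has the topology given by $\|f-g\|$. We
identify $\C^n$ with $\R^{2n}$, with real coordinates
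$x_1,\dots,x_{2n}$ and real inner product
$z\cdot w=\operatorname{Re}\langle z,w\rangle$.

For $a\in\C^n$, put
$$(W_af)(z)=\exp\Big(\frac{2\langle z,a\rangle-|a|^2}{p}\Big)f(z-a).$$
Then $u_{W_af}(z)=u_f(z-a)$. By Liouville's theorem, the coherent
vectors are exactly the $W_a\xi$ with $\xi$ a constant unit vector.

The functions $\log|f|$ and $|f|^p$ are plurisubharmonic. We apply the
sub-mean value inequality to $W_{-a}f$ at the origin and obtain
$$u_f(a)\int_{|z|<R}e^{-|z|^2}\,dv\le\int_{|z-a|<R}u_f\,dv,
\qquad 0<R\le\infty .$$
Hence $u_f\le\|f\|^p$ everywhere, and $u_f$ tends to zero at infinity.

From now on $f$ is a unit vector and $u=u_f$. The set $U=\{f\neq0\}$ is
open, connected and of full measure. On $U$ the function
$$\ell=\log|f|^p=\log u+|x|^2$$
is real analytic, and $\Delta\ell\ge0$. For $0<t<\max u$, the superlevel
set $\Omega_t=\{u>t\}$ is non-empty and open, and its closure is a
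compact subset of $U$. Since $u$ is real analytic and non-constant on
$U$, each set $\{u=t\}$ is null. It follows that $t\mapsto|\Omega_t|$
is a continuous decreasing bijection of $(0,\max u)$ onto $(0,\infty)$.

The boundary of $\Omega_t$ may be singular. The next lemma replaces the
divergence theorem.

\begin{Lemma}\label{div}
If $X$ is a smooth vector field on $U$, then
$$\int_{\Omega_t}\dv(uX)\,dv=t\int_{\Omega_t}\dv X\,dv .$$
\end{Lemma}

\begin{proof}
The field $(u-t)_+X$ is Lipschitz and has compact support in $U$, so
its divergence has integral zero. Almost everywhere, this divergence
equals $\dv\big((u-t)X\big)$ on $\Omega_t$ and zero off $\Omega_t$.
\end{proof}

\section{Computation of the deformed densities}

Let $B=\{-2^{-1/2},2^{-1/2}\}^{2n}\subset\C^n$, and let $\E$ denote the
average over $b\in B$. Thus
\begin{equation}\label{moments}
|b|^2=n,\qquad \E\,b_k=0,\qquad \E\,b_jb_k=\tfrac12\delta_{jk}.
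\end{equation}
For $0<\varepsilon\le1$ we put $r=(1+\varepsilon^2)^{-1/2}$ and
$$f_{\varepsilon,b}(z)=r^{2n/p}
\exp\Big(\frac{2\varepsilon r\langle z,b\rangle}{p}\Big)f(rz).$$
Since $|z|^2=(1+\varepsilon^2)|rz|^2$, the density of
$f_{\varepsilon,b}$ is
$$u_{\varepsilon,b}(z)=r^{2n}(\gamma_{\varepsilon,b}\,u)(rz),\qquad
\gamma_{\varepsilon,b}(x)=
\exp\big(2\varepsilon\,x\cdot b-\varepsilon^2|x|^2\big).$$
Consequently, for every measurable set $A$,
\begin{equation}\label{transport}
\int_Au_{\varepsilon,b}\,dv=\int_{rA}\gamma_{\varepsilon,b}\,u\,dv .
\end{equation}
We write
$$N_{\varepsilon,b}=\|f_{\varepsilon,b}\|^p,\qquad
\hat f_{\varepsilon,b}=f_{\varepsilon,b}/\|f_{\varepsilon,b}\|,\qquad
\eta_\varepsilon=1-\E\,N_{\varepsilon,b}.$$

\begin{Lemma}\label{deform}
We have $f_{\varepsilon,b}\in\mathcal F^p$, and
$\hat f_{\varepsilon,b}\to f$ in $\mathcal F^p$ as $\varepsilon\to0$.
Furthermore $\eta_\varepsilon\ge0$, and for every measurable set $A$,
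\begin{equation}\label{loss}
\E\int_A\gamma_{\varepsilon,b}\,u\,dv\ge\int_Au\,dv-\eta_\varepsilon .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\gamma_{\varepsilon,b}\le e^{|b|^2}=e^n$, and
$\gamma_{\varepsilon,b}\to1$ pointwise. By \eqref{transport} and
dominated convergence, $N_{\varepsilon,b}$ is finite and tends to $1$.
Also $f_{\varepsilon,b}\to f$ pointwise. Fatou's lemma, applied to
$$\big(2^p|f_{\varepsilon,b}|^p+2^p|f|^p-|f_{\varepsilon,b}-f|^p\big)
e^{-|z|^2},$$
now gives $\|f_{\varepsilon,b}-f\|\to0$.

From $\cosh y\le e^{y^2/2}$ we obtain
$$\E\,\gamma_{\varepsilon,b}(x)=e^{-\varepsilon^2|x|^2}
\prod_{k=1}^{2n}\cosh(\sqrt2\,\varepsilon x_k)\le1 .$$
So $\eta_\varepsilon$ is the integral over $\C^n$ of the non-negative
function $(1-\E\,\gamma_{\varepsilon,b})u$. Its integral over $A$ is no
larger, which is \eqref{loss}.
\end{proof}

Since we assume nothing about the decay of $u$, we have no rate for the
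convergence $\eta_\varepsilon\to0$. We will therefore carry
$\eta_\varepsilon$ along as a second small quantity, next to
$\varepsilon^2$.

\section{Conditions imposed by a superlevel set}

Fix $0<t<\max u$, and write $\Omega=\Omega_t$ and $s=|\Omega|$. We will
deform $\Omega$ together with $f$.

Let $Y_1,\dots,Y_{2n}$ be smooth divergence-free vector fields on $U$,
regarded also as derivations. For small $\beta\in\R^{2n}$, the time-one
map $\theta_\beta$ of $\sum\beta_kY_k$ is defined near
$\overline\Omega$. It depends smoothly on $\beta$ and preserves $v$. In
particular $|\theta_\beta(\Omega)|=s$.

\begin{Lemma}\label{expansion}
As $\varepsilon\to0$,
$$\E\int_{\theta_{\varepsilon b}(\Omega)}u_{\varepsilon,b}\,dv
=\int_\Omega u\,dv+Q\,\varepsilon^2+O(\varepsilon^3),$$
where
\begin{equation}\label{Q}
Q=\sum_{k=1}^{2n}\int_\Omega
\Big(Y_k(x_ku)+\frac14Y_kY_ku\Big)dv-nts .
\end{equation}
\end{Lemma}

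\begin{proof}
Put $\rho=(1+\tau)^{-1/2}$ and
$$g(\beta,\tau)=\int_{\rho\,\theta_\beta(\Omega)}
e^{2x\cdot\beta-\tau|x|^2}u(x)\,dv(x).$$
The substitution $x=\rho\,\theta_\beta(y)$ has the constant Jacobian
$\rho^{2n}$. It turns $g$ into an integral over $\Omega$ of a function
which is smooth in $(y,\beta,\tau)$ near
$\overline\Omega\times\{0\}\times\{0\}$. So $g$ is smooth near $(0,0)$.

By \eqref{transport}, the quantity to be expanded is
$\E\,g(\varepsilon b,\varepsilon^2)$. Taylor's formula and
\eqref{moments} give the stated expansion with
$$Q=\frac{\partial g}{\partial\tau}(0,0)
+\frac14\sum_k\frac{\partial^2g}{\partial\beta_k^2}(0,0).$$
Since $\dv x=2n$, Lemma \ref{div} gives
$$\frac{\partial g}{\partial\tau}(0,0)
=-\int_\Omega|x|^2u\,dv-\frac12\int_\Omega\dv(ux)\,dv
=-\int_\Omega|x|^2u\,dv-nts .$$
On the $k$th coordinate axis, $\theta_\beta$ is the flow of $Y_k$.
Therefore
$$\frac{\partial^2g}{\partial\beta_k^2}(0,0)
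=\int_\Omega\big(4x_k^2u+4Y_k(x_ku)+Y_kY_ku\big)dv .$$
The terms containing $|x|^2u$ cancel, and \eqref{Q} remains.
\end{proof}

We take the fields $Y_k$ to be perturbations of the translations
$\partial_k=\partial/\partial x_k$.

\begin{Lemma}\label{value}
Let $Z_1,\dots,Z_{2n}$ be smooth divergence-free fields on $U$, and let
$Y_k=\partial_k+\kappa Z_k$. Then, as $\kappa\to0$,
$$Q=\frac t4\int_\Omega\Delta\ell\,dv
+\frac{\kappa t}2\sum_k\int_\Omega Z_k(\partial_k\ell)\,dv
+O(\kappa^2).$$
\end{Lemma}

\begin{proof}
By \eqref{Q}, $Q$ is a polynomial in $\kappa$ of degree at most two. We
apply Lemma \ref{div} to the fields $x$ and $\nabla\log u$ and get
$$\int_\Omega\dv(ux)\,dv=2nts,\qquad
\int_\Omega\Delta u\,dv=t\int_\Omega\Delta\log u\,dv
=t\int_\Omega\Delta\ell\,dv-4nts .$$
So the constant term of $Q$ is
$$2nts+\frac t4\int_\Omega\Delta\ell\,dv-nts-nts
=\frac t4\int_\Omega\Delta\ell\,dv .$$

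The coefficient of $\kappa$ is the sum over $k$ of
$$\int_\Omega\Big(Z_k(x_ku)+\frac12Z_k\partial_ku
+\frac14[\partial_k,Z_k]u\Big)dv .$$
The field $[\partial_k,Z_k]$ is divergence-free, so the last term
integrates to zero by Lemma \ref{div}. Since
$2x_ku+\partial_ku=u\,\partial_k\ell$, what is left is
$$\frac12\int_\Omega Z_k(u\,\partial_k\ell)\,dv
=\frac12\int_\Omega\dv\big(u\,(\partial_k\ell)Z_k\big)dv
=\frac t2\int_\Omega Z_k(\partial_k\ell)\,dv ,$$
by Lemma \ref{div} again.
\end{proof}

\begin{Proposition}\label{gain}
Suppose $f$ is not coherent. Then for every $0<t<\max u$ one can choose
the fields $Y_k$ and a constant $c_t>0$ so that, for all sufficiently
small $\varepsilon$,
$$\E\int_{\theta_{\varepsilon b}(\Omega_t)}u_{\varepsilon,b}\,dv
\ge\int_{\Omega_t}u\,dv+c_t\,\varepsilon^2 .$$
\end{Proposition}

\begin{proof}
By Lemma \ref{expansion}, it is enough to make $Q$ positive. If
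$\Delta\ell$ does not vanish identically on $\Omega_t$, we take
$\kappa=0$ in Lemma \ref{value}.

Otherwise $\ell$ is harmonic on $U$, by analyticity. Then the fields
$Z_k=\nabla\partial_k\ell$ are divergence-free, and Lemma \ref{value}
gives
$$Q=\frac{\kappa t}2\int_{\Omega_t}
\sum_{j,k}(\partial_j\partial_k\ell)^2\,dv+O(\kappa^2).$$
If the integral were zero, $\ell$ would be affine on the connected set
$U$. Then $u$ would be a constant multiple of $e^{-|x-a|^2}$ for some
$a$, and the constant would be $1$ because $\|f\|=1$. This is excluded
by the hypothesis. Hence $Q>0$ for small $\kappa>0$.
\end{proof}

\section{The local maximizers}

In what follows, a local maximizer is a unit vector at which the
functional is finite and is not smaller than at any nearby unit vector.

For a unit vector $g$ and $t>0$, put
$$G_t(g)=\int\min(u_g,t)\,dv\le1 .$$
Let $\mu$ be the positive measure $\Phi''$ on $(0,1)$, and let $d$ be
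the left derivative of $\Phi$ at $1$. For $0\le y\le1$ we have
$\Phi(y)=d\,y-\int\min(y,t)\,d\mu(t)$. Since $u_g\le1$, it follows that
\begin{equation}\label{layer}
J_\Phi(g)=d-\int_{(0,1)}G_t(g)\,d\mu(t)\in[-\infty,d\,].
\end{equation}
So we have to follow the quantities
$$D_t(\varepsilon)=\E\Big[N_{\varepsilon,b}
\big(G_t(f)-G_t(\hat f_{\varepsilon,b})\big)\Big],\qquad
\delta_\varepsilon=\eta_\varepsilon+\varepsilon^2 .$$

\begin{Lemma}\label{levels}
For all $t>0$ and $0<\varepsilon\le1$,
\begin{equation}\label{crude}
D_t(\varepsilon)\ge-2^n\,\delta_\varepsilon\,G_t(f).
\end{equation}
If $t\ge\max u$, then $D_t(\varepsilon)\ge0$. If $t<\max u$ and $f$ is
not coherent, then
\begin{equation}\label{fine}
\liminf_{\varepsilon\to0}D_t(\varepsilon)/\delta_\varepsilon>0 .
\end{equation}
\end{Lemma}

\begin{proof}
For $t\ge\max u$ we have $G_t(f)=1$, so $D_t(\varepsilon)\ge0$.

Let $t<\max u$, and write $s=|\Omega_t|$, $I=\int_{\Omega_t}u\,dv$ and
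$N=N_{\varepsilon,b}$. Then $G_t(f)=1-I+ts$. For any set $A$ of finite
measure,
$$N\,G_t(\hat f_{\varepsilon,b})=\int\min(u_{\varepsilon,b},tN)\,dv
\le N-\int_Au_{\varepsilon,b}\,dv+tN|A| .$$
Subtracting, we obtain
\begin{equation}\label{basic}
N\big(G_t(f)-G_t(\hat f_{\varepsilon,b})\big)
\ge\int_Au_{\varepsilon,b}\,dv-NI-tN\big(|A|-s\big).
\end{equation}

First take $A=r^{-1}\Omega_t$. Then
$|A|-s=\big((1+\varepsilon^2)^n-1\big)s\le2^n\varepsilon^2s$. We average
\eqref{basic} over $b$ and use \eqref{transport}, \eqref{loss} and
$\E N=1-\eta_\varepsilon\le1$. This gives
$$D_t(\varepsilon)\ge I-\eta_\varepsilon-(1-\eta_\varepsilon)I
-2^n\varepsilon^2ts
=-\eta_\varepsilon(1-I)-2^n\varepsilon^2ts ,$$
which implies \eqref{crude}.

Next take $A=\theta_{\varepsilon b}(\Omega_t)$ as in Proposition
\ref{gain}. Now $|A|=s$, and for small $\varepsilon$,
$$D_t(\varepsilon)\ge I+c_t\varepsilon^2-(1-\eta_\varepsilon)I
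\ge\min(I,c_t)\,\delta_\varepsilon .$$
This proves \eqref{fine}.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge1$ and $0<p<\infty$, and let $\Phi$ be continuous and convex
on $[0,\infty)$ with $\Phi(0)=0$. If $f$ is a local maximizer of
$J_\Phi$ on the unit sphere of $\mathcal F^p$, then either $f$ is
coherent or $\Phi$ is linear on $[0,\max u_f]$.
\end{theorem}

\begin{proof}
Suppose that neither alternative holds. Then
$\mu\big((0,\max u)\big)>0$. Since $J_\Phi(f)$ is finite, \eqref{layer}
shows that $G_t(f)$ is $\mu$-integrable.

By Lemma \ref{deform}, $J_\Phi(\hat f_{\varepsilon,b})\le J_\Phi(f)$
for all $b\in B$ and all small $\varepsilon$. We multiply by
$N_{\varepsilon,b}$, average, and use \eqref{layer}. The result is
$$\int D_t(\varepsilon)\,d\mu(t)\le0 .$$
By \eqref{crude}, the functions $D_t(\varepsilon)/\delta_\varepsilon$
have the common integrable minorant $-2^nG_t(f)$. So Fatou's lemma
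applies along any sequence $\varepsilon_j\to0$ and gives
$$\int\liminf_{j\to\infty}
\frac{D_t(\varepsilon_j)}{\delta_{\varepsilon_j}}\,d\mu(t)\le0 .$$
By Lemma \ref{levels}, the integrand is non-negative everywhere and
positive on $(0,\max u)$. This is a contradiction.
\end{proof}

The same argument applies when the measure of the superlevel set is
fixed instead of its level. Put
$$I_s(f)=\sup_{|A|=s}\int_Au_f\,dv .$$

\begin{theorem}\label{lorentz}
Let $\sigma$ be a non-zero finite positive measure on $(0,\infty)$.
Every local maximizer of $\int I_s(f)\,d\sigma(s)$ on the unit sphere
of $\mathcal F^p$ is coherent.
\end{theorem}

\begin{proof}
Suppose $f$ is a local maximizer and is not coherent. Put
$$D'_s(\varepsilon)=
\E\big[I_s(f_{\varepsilon,b})-N_{\varepsilon,b}I_s(f)\big].$$
Local maximality gives $\int D'_s(\varepsilon)\,d\sigma(s)\le0$ for
small $\varepsilon$.

Given $s$, choose $t$ with $|\Omega_t|=s$, so that
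$I_s(f)=\int_{\Omega_t}u\,dv$. Proposition \ref{gain} gives
$D'_s(\varepsilon)\ge\eta_\varepsilon I_s(f)+c_t\varepsilon^2$ for
small $\varepsilon$. Hence
$\liminf D'_s(\varepsilon)/\delta_\varepsilon>0$ for every $s$.

For a uniform lower bound, note that $r^{-1}\Omega_t$ has measure
$r^{-2n}s$. So it has a subset of measure $s$ which carries at least
the fraction $r^{2n}$ of the integral of $u_{\varepsilon,b}$ over it.
By \eqref{transport} and \eqref{loss},
$$\E\,I_s(f_{\varepsilon,b})\ge r^{2n}\big(I_s(f)-\eta_\varepsilon\big)
\ge I_s(f)-n\varepsilon^2-\eta_\varepsilon .$$
Thus $D'_s(\varepsilon)\ge-n\,\delta_\varepsilon$, and Fatou's lemma
gives a contradiction as before.
\end{proof}

\begin{Corollary}\label{sets}
Let $0<|\Omega|<\infty$. Suppose that
$\lambda(\Omega')\le\lambda(\Omega)$ whenever $|\Omega'|=|\Omega|$ and
the symmetric difference of $\Omega$ and $\Omega'$ has sufficiently
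small measure. Then $\Omega$ is a ball, up to a null set.
\end{Corollary}

\begin{proof}
We first show that the supremum $\lambda(\Omega)$ is attained. The
densities of a maximizing sequence are bounded by $1$. By Montel's
theorem, a subsequence converges locally uniformly to an entire
function $f$, and $\|f\|\le1$ by Fatou's lemma. Bounded convergence
gives $\int_\Omega u_f\,dv=\lambda(\Omega)>0$. This forces $\|f\|=1$.

Choose $t$ with $|\Omega_t|=|\Omega|$. If the two sets differed by a
set of positive measure, we could exchange a small part of
$\Omega\setminus\Omega_t$, where $u\le t$, for a part of
$\Omega_t\setminus\Omega$ of equal measure, where $u>t$. This would
increase $\lambda$. So $\Omega=\Omega_t$ up to a null set.

Suppose $f$ is not coherent. Proposition \ref{gain} and the inequality
$\E N_{\varepsilon,b}\le1$ give, for small $\varepsilon$,
$$\E\int_{\theta_{\varepsilon b}(\Omega_t)}u_{\varepsilon,b}\,dv
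>\lambda(\Omega)\,\E N_{\varepsilon,b}.$$
Hence $\lambda\big(\theta_{\varepsilon b}(\Omega_t)\big)>\lambda(\Omega)$
for some $b\in B$. These sets have the measure of $\Omega$, and they
converge to it in measure as $\varepsilon\to0$. This contradicts the
hypothesis. So $f$ is coherent, and $\Omega_t$ is a ball.
\end{proof}

\section{Examples}

Theorem \ref{main} applies to the strictly convex functions
$$t\log t,\qquad t^q\quad(q>1),\qquad -t^q\quad(0<q<1).$$
So the Wehrl entropy has no local minima other than the coherent states,
and neither have its R\'enyi variants.

For $p=2$ and $\mathcal K=\ell^2$, the densities of unit vectors
$f=(f_j)$ are the Husimi functions of the density matrices
$\sum_j\langle\,\cdot\,,f_j\rangle f_j$. Every density matrix is of this
form, and it depends continuously on $f$ in the trace norm. The same
conclusion therefore holds among mixed states.

The exception in Theorem \ref{main} does occur. Let
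$\Phi(y)=(y-t_0)_+$ and $\max u_f<t_0$. The bound $u_g\le\|g\|^p$ shows
that $\max u_g$ depends continuously on $g$. So $J_\Phi$ vanishes
identically near $f$.

We now take $n=1$, $p=2$ and $e_m=z^m/\sqrt{m!}$. Then
$$\int u_{e_m}u_{e_k}\,dv=\binom{m+k}{m}2^{-m-k-1}.$$
By rotation invariance, every $e_m$ is a critical point of
$J(f)=\int u_f^2\,dv$. For $m\ge1$ the integral above has the same
value for $k=m-1$ as for $k=m$. Hence
$$J\Big(\frac{e_m+\varepsilon e_{m-1}}{\sqrt{1+\varepsilon^2}}\Big)
=\frac{(1+4\varepsilon^2)J(e_m)+\varepsilon^4J(e_{m-1})}
{(1+\varepsilon^2)^2}
=J(e_m)\big(1+2\varepsilon^2+O(\varepsilon^4)\big),$$
and $e_m$ is not a local maximizer, as the theorem requires.

Finally, for $m\ge1$ the superlevel sets of $u_{e_m}$ are annuli, and
$\ell=2m\log|z|-\log m!$ is harmonic on them. The constant term in
Lemma \ref{value} is then zero, so translations of the annulus give no
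gain of order $\varepsilon^2$. The gain comes from the fields
$Z_k=\nabla\partial_k\ell$. Here
$\sum_{j,k}(\partial_j\partial_k\ell)^2=8m^2|z|^{-4}$, and on the
annulus $R_1<|z|<R_2$ at level $t$ we find
$$Q=4\kappa t\,m^2\Big(\frac1{R_1^2}-\frac1{R_2^2}\Big)+O(\kappa^2).$$

\end{document}
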